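\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\uU}{\underline{U}}
\newcommand{\uW}{\underline{W}}

\begin{document}

\title[Supersonic contact discontinuity in a nozzle]
{A short proof of the stability of a supersonic contact discontinuity in a finite nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Contact discontinuity, supersonic flow, free boundary, steady Euler equations, Rothe's method, maximum principle.}
\subjclass[2020]{35L50, 35Q31, 35R35, 76J20}

\begin{abstract}
We give a short, self-contained proof of the theorem of Huang, Kuang, Wang and Xiang that a flat supersonic contact discontinuity of the two-dimensional steady Euler equations is stable in a finite nozzle. In Lagrangian coordinates we advance the flow from one cross-section to the next by solving a linear ordinary differential equation. One weighted maximum principle gives all the estimates, and the Arzel\`a--Ascoli theorem gives the solution. For every small perturbation of the incoming flow and the walls, the solution is unique and is Lipschitz in each layer. It is $C^1$ in both layers exactly when the first-order compatibility conditions hold at the inlet, and it is then $C^{1,1}$.
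\end{abstract}

\maketitle

\section{Introduction}

Steady planar flows of an inviscid polytropic gas obey the Euler system
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\partial_x(\rho u)+\partial_y(\rho v)=0,\\
&\partial_x(\rho u^2+p)+\partial_y(\rho uv)=0,\\
&\partial_x(\rho uv)+\partial_y(\rho v^2+p)=0,\\
&\partial_x(\rho uB)+\partial_y(\rho vB)=0.
\end{aligned}
\right.
\end{equation}
The unknown $U=(u,v,p,\rho)$ consists of the velocity, the pressure and the density. With adiabatic exponent $\gamma>1$, the flow speed, the sound speed and the Bernoulli function are
\[
q=\sqrt{u^2+v^2},\qquad c=\sqrt{\frac{\gamma p}{\rho}},\qquad
B=\frac{q^2}{2}+\frac{\gamma p}{(\gamma-1)\rho}.
\]
A flow with $q>c$ is supersonic. We consider two supersonic streams that enter the nozzle
\[
\Omega=\{(x,y):0<x<L,\ g_-(x)<y<g_+(x)\}
\]
side by side and slide along a contact discontinuity of unknown position. The length $L$ is arbitrary, and the walls are $\Gamma_\pm=\{y=g_\pm(x)\}$.

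Subsonic contact discontinuities in nozzles are treated in \cite{Bae,CHWX}, and transonic ones in \cite{HKWX2}. The supersonic stability theorem is due to Huang, Kuang, Wang and Xiang \cite{HKWX}. Their proof passes to Lagrangian coordinates and Riemann invariants, divides the nozzle along characteristics, and proves $C^2$ estimates for a linearized problem in each piece, following the reflections at the walls and at the contact discontinuity. A contraction argument then gives the solution. Weng and Zhang \cite{WZ} added rotation, and Gao, Huang, Kuang, Wang and Xiang \cite{GHKWX} added combustion. Both papers allow $C^{1,\alpha}$ data, and both combine case-by-case estimates along characteristics with Schauder's theorem. The general theory of such boundary value problems \cite{LY,LRJ,CN} is also built on characteristics and iteration.

The main work in these proofs is to solve a linear hyperbolic problem with reflections and to estimate its derivatives. We avoid that problem. As in \cite{HKWX,GHKWX}, the Lagrangian transformation leads to a $2\times2$ system for the slope $v/u$ and the pressure. Both are continuous across the contact discontinuity, so we regard them as one function on the whole cross-section. Replacing the streamwise derivative by a backward difference leaves a linear two-point problem for an ordinary differential equation. We estimate its solution by looking at the point where a weighted norm is attained (Lemma \ref{lem:max}), and the contact discontinuity enters through a single convex combination. The first and second streamwise differences satisfy equations of the same form, so this one lemma gives all the bounds. Existence, uniqueness and the estimates require no characteristic curves and no fixed point theorem.

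The ingredients have classical sources. The discretization is Rothe's method \cite{Rothe}, in the semi-implicit form that Crandall and Souganidis \cite{CS} studied for abstract quasilinear equations. Norms that change slightly at each step go back to Kato \cite{Kato}. Weights that make boundary reflections dissipative are familiar from control theory \cite{CB,CN}, and the symmetric form \eqref{B} below is of Godunov's type \cite{God}. What we contribute is their combination into a short proof. No theorem from the cited works is used.

One point in the statement of \cite[Theorem 2.1]{HKWX} needs correction. It asserts $C^1$ regularity without the first-order compatibility conditions at the inlet, which were imposed later in \cite{GHKWX}. We prove existence, uniqueness and stability under the original hypotheses alone, and we show that the $C^1$ assertion holds if and only if those conditions do.

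Section 2 states the problem and the theorem. Section 3 introduces the Lagrangian coordinates and the scheme. The estimates are in Section 4, and Section 5 proves convergence and uniqueness. The Appendix, on which the other sections do not depend, shows that the compatibility conditions are necessary.

\section{Problem and Main Result}

The background solution $\uU$ in the flat nozzle $g_\pm=\pm1$ consists of the constant states
\[
\uU^{(i)}=(\underline u^{(i)},0,\underline p,\underline\rho^{(i)}),\qquad
\underline p>0,\quad \underline\rho^{(i)}>0,\quad \underline u^{(i)}>\underline c^{(i)},\qquad i=a,b,
\]
with $\uU^{(a)}$ above the line $y=0$ and $\uU^{(b)}$ below it. Throughout we write
\[
w=v/u,\qquad W=(w,p)^\top,\qquad \uW=(0,\underline p)^\top .
\]

For the perturbed nozzle put $\eta_\pm=g_\pm(0)$, $I^{(a)}=[0,\eta_+]$, $I^{(b)}=[\eta_-,0]$ and $I=[\eta_-,\eta_+]$. The incoming flow $U_0$ is given by a function $U_0^{(i)}$ on each $I^{(i)}$. As in \cite[Problem A]{HKWX}, it is assumed to satisfy the contact and slip conditions at $x=0$:
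\begin{equation}\label{comp0}
W_0^{(a)}(0)=W_0^{(b)}(0),\qquad w_0(\eta_\pm)=g_\pm'(0).
\end{equation}

\medskip
\noindent\textbf{Problem A.} Find a $C^1$ curve $\Gamma_{cd}=\{y=g_{cd}(x)\}$ with $g_{cd}(0)=0$ and $g_-<g_{cd}<g_+$ on $[0,L]$, and supersonic flows $U^{(a)}$, $U^{(b)}$ in the parts $\Omega^{(a)}$, $\Omega^{(b)}$ of $\Omega$ above and below it, with the following properties. Each $U^{(i)}$ is Lipschitz on $\overline{\Omega^{(i)}}$, has $p,\rho>0$ there, solves \eqref{euler} almost everywhere, and equals $U_0^{(i)}$ at $x=0$. Moreover,
\begin{equation}\label{bc}
v=g_\pm'u\ \text{ on }\Gamma_\pm,\qquad\quad
v^{(i)}=g_{cd}'u^{(i)}\ \text{ and }\ p^{(a)}=p^{(b)}\ \text{ on }\Gamma_{cd}.
\end{equation}

\medskip
The conditions on $\Gamma_{cd}$ are the Rankine--Hugoniot conditions of a contact discontinuity, so $U$ is a weak solution in all of $\Omega$. Flows that are $C^1$ in each open layer with finite $C^1$ norm, as in \cite{HKWX}, belong to this class.

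The equations determine the streamwise derivative $\dot W_0=(\dot w_0,\dot p_0)^\top$ of $W$ at the inlet. In terms of the incoming flow,
\begin{equation}\label{Wdot}
\dot w_0=-\frac{\rho c^2uv\,w'+(q^2-c^2)p'}{\rho u^2(u^2-c^2)}\bigg|_{U=U_0},\qquad
\dot p_0=-\frac{c^2(\rho u^3w'+vp')}{u(u^2-c^2)}\bigg|_{U=U_0}.
\end{equation}
The first-order compatibility conditions are
\begin{equation}\label{comp1}
\dot W_0^{(a)}(0)=\dot W_0^{(b)}(0),\qquad \dot w_0(\eta_\pm)=g_\pm''(0).
\end{equation}

\begin{theorem}\label{thm:main}
There are $\eps_0,C_0>0$, depending only on $\uU$, $L$ and $\gamma$, with the following property. Let $0<\eps<\eps_0$, and let the data satisfy \eqref{comp0} and
\begin{equation}\label{small}
\sum_{i=a,b}\|U_0^{(i)}-\uU^{(i)}\|_{C^2(I^{(i)})}
+\|g_+-1\|_{C^3([0,L])}+\|g_-+1\|_{C^3([0,L])}\le\eps .
\end{equation}
Then Problem A has exactly one solution, and $\Gamma_{cd}$ is the streamline through the origin. Furthermore:
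\begin{enumerate}
\item[(i)] The solution satisfies
\[
\sum_{i=a,b}\|U^{(i)}-\uU^{(i)}\|_{C^{0,1}(\overline{\Omega^{(i)}})}+\|g_{cd}\|_{C^{1,1}([0,L])}\le C_0\eps .
\]
\item[(ii)] If \eqref{comp1} holds, then the solution is classical in each layer, and
\[
\sum_{i=a,b}\|U^{(i)}-\uU^{(i)}\|_{C^{1,1}(\overline{\Omega^{(i)}})}+\|g_{cd}\|_{C^{2,1}([0,L])}\le C_0\eps .
\]
\item[(iii)] If \eqref{comp1} fails, then $U^{(i)}\notin C^1(\Omega^{(i)})$ for at least one $i$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) contains the $C^1$ estimate for $U$ and the $C^2$ estimate for $g_{cd}$ of \cite[Theorem 2.1]{HKWX}. By (iii) and uniqueness, it covers all data for which that conclusion is true. The data $U_0=\uU$, $g_-=-1$, $g_+=1+\kappa x^2$, with $\kappa\neq0$ small, satisfy the hypotheses of \cite{HKWX} but not \eqref{comp1}. For such data, (i) gives the same two estimates with bounded derivatives in place of continuous ones.
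\end{remark}

From now on we assume \eqref{comp0} and \eqref{small}. Constants $C$, and the thresholds implicit in the word ``small'', depend only on $\uU$, $L$ and $\gamma$.

\section{Mathematical Formulation and the Approximation Scheme}

\subsection{The problem in Lagrangian coordinates}
We label each streamline by its height $\eta\in I$ at the inlet. Functions of $\eta$ are understood separately on $I^{(a)}$ and $I^{(b)}$, so they may have two values at $\eta=0$. Put $m=\rho_0u_0$. For $W$ near $\uW$, let $\mathcal U(W,\eta)=(u,v,p,\rho)$ be the state with $u>0$, slope $w$ and pressure $p$ that has the same values of $p/\rho^\gamma$ and $B$ as $U_0(\eta)$:
\[
\rho=\rho_0\Big(\frac p{p_0}\Big)^{1/\gamma},\qquad
q=\Big(2B_0-\frac{2\gamma p}{(\gamma-1)\rho}\Big)^{1/2},\qquad
(u,v)=\frac{q\,(1,w)}{\sqrt{1+w^2}} .
\]
Set $\psi(W,\eta)=mq\sqrt{1+w^2}$. Since $\rho_p=c^{-2}$ and $q_p=-1/(\rho q)$,
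\begin{equation}\label{psi}
\nabla_W\psi=\begin{pmatrix} mv\\ -m/(\rho u)\end{pmatrix},\qquad
H:=D_W^2\psi=\frac m{q^2}
\begin{pmatrix} u^3&-v/\rho\\[2pt] -v/\rho&(q^2-c^2)/(\rho^2c^2u)\end{pmatrix},
\end{equation}
and $\det H=m^2(u^2-c^2)/(\rho cq)^2$. Thus $H$ is positive definite when $u>c$.

Both $\mathcal U$ and $H$ are smooth functions of $(W,U_0(\eta))$. We can therefore fix a disc $\mathcal B=\{|W-\uW|\le\delta\}$ such that, for small $\eps$, the following holds on each $\mathcal B\times I^{(i)}$: we have $u>c$ and $H\ge C^{-1}\mathrm{Id}$, and $H$ and its derivatives in $(W,\eta)$ up to order two are bounded by $C$. Let
\[
R=[0,L]\times I,\qquad R^{(i)}=[0,L]\times I^{(i)},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

\medskip
\noindent\textbf{Problem B.} Find a Lipschitz map $W:R\to\mathcal B$ such that
\begin{equation}\label{B}
H(W,\eta)W_\xi+JW_\eta=0\ \text{ a.e.},\qquad W(0,\eta)=W_0(\eta),\qquad w(\xi,\eta_\pm)=g_\pm'(\xi).
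\end{equation}

\medskip
Apart from the continuity of $W$, nothing is prescribed on $\eta=0$. Inverting the matrix in \eqref{psi} shows that \eqref{Wdot} is the same as
\begin{equation}\label{Wdot2}
H(W_0,\eta)\dot W_0+JW_0'=0 .
\end{equation}

\begin{lemma}\label{lem:lag}
If $W$ solves Problem B, then the formulas
\begin{equation}\label{back}
Y(\xi,\eta)=\eta+\int_0^\xi w(t,\eta)\,dt,\qquad g_{cd}=Y(\cdot,0),\qquad
U(\xi,Y(\xi,\eta))=\mathcal U(W(\xi,\eta),\eta)
\end{equation}
define a solution of Problem A. Every solution of Problem A with $u>0$ and $W\in\mathcal B$ arises in this way.
\end{lemma}

\begin{proof}
Suppose first that a Lipschitz flow with $u>0$ and inlet value $U_0$ is given in one layer, together with coordinates $(x,y)=(\xi,Y(\xi,\eta))$ such that
\begin{equation}\label{Y}
Y_\xi=w,\qquad Y_\eta=\frac m{\rho u},\qquad Y(0,\eta)=\eta .
\end{equation}
Then $(m/(\rho u))_\xi=w_\eta$, and $Y_\eta(f_x+k_y)=(Y_\eta f)_\xi+(k-wf)_\eta$ for all Lipschitz functions $f,k$. Hence the first equation of \eqref{euler} holds, and the other three become
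\[
(mu+pY_\eta)_\xi=(pw)_\eta,\qquad mv_\xi+p_\eta=0,\qquad B_\xi=0 .
\]
Given the second of these, the first reads $uu_\xi+vv_\xi+p_\xi/\rho=0$. Given also the third, it reads $(p/\rho^\gamma)_\xi=0$. So under \eqref{Y}, the system \eqref{euler} is equivalent to $U=\mathcal U(W,\eta)$ together with $mv_\xi+p_\eta=0$. By \eqref{psi}, this last equation and $(m/(\rho u))_\xi=w_\eta$ are the two rows of the system in \eqref{B}.

Now let $W$ solve Problem B. Integrating the second row in $\xi$ shows that the function $Y$ in \eqref{back} satisfies \eqref{Y}. Also $Y(\cdot,\eta_\pm)=g_\pm$. Thus $(\xi,Y)$ is a $C^{1,1}$ diffeomorphism of $R^{(i)}$ onto $\overline{\Omega^{(i)}}$, and \eqref{euler} holds. The conditions \eqref{bc} follow from $Y_\xi=w$ and the continuity of $W$.

Conversely, a solution of Problem A with $u>0$ has in each layer a stream function $\Psi$ with $\Psi_x=-\rho v$, $\Psi_y=\rho u>0$ and $\Psi(0,0)=0$. By \eqref{bc}, $\Psi$ is constant on the wall and on $\Gamma_{cd}$. Define $\eta(x,y)$ by $\int_0^\eta m=\Psi(x,y)$. Then $(x,\eta)$ maps $\overline{\Omega^{(i)}}$ onto $R^{(i)}$, and its inverse satisfies \eqref{Y}. By \eqref{bc}, $W$ is continuous across $\eta=0$ and has the required values on the walls. So it solves Problem B.
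\end{proof}

It therefore suffices to study Problem B.

\begin{theorem}\label{thm:B}
For small $\eps$, Problem B has exactly one solution, and $\|W-\uW\|_{C^{0,1}(R)}\le C\eps$. If \eqref{comp1} holds, then also $\|W-\uW\|_{C^{1,1}(R^{(i)})}\le C\eps$ for $i=a,b$.
\end{theorem}

\subsection{Approximation scheme}
Let $X$ be the space of continuous maps $I\to\mathbb R^2$ that are $C^1$ on each $I^{(i)}$. Put $h=L/N$ and $\xi_n=nh$. Start from $W^0=W_0$, which lies in $X$ by \eqref{comp0}. Given $W^{n-1}\in X$ with values in $\mathcal B$, set $H_n(\eta)=H(W^{n-1}(\eta),\eta)$ and let $W^n\in X$ solve
\begin{equation}\tag{$\mathbf P_n$}\label{Pn}
H_n\frac{W^n-W^{n-1}}h+J(W^n)'=0,\qquad w^n(\eta_\pm)=g_\pm'(\xi_n).
\end{equation}
This problem has a unique solution. Indeed, the solutions in $X$ of the linear differential equation form a two-dimensional affine space, and there are two boundary conditions. A solution $V=(V_1,V_2)^\top$ of the homogeneous problem vanishes, because
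\[
\int_I V\cdot H_nV\,d\eta=-h\int_IV\cdot JV'\,d\eta=-h\big[V_1V_2\big]_{\eta_-}^{\eta_+}=0 .
\]

For $n\ge1$ put $Q^n=(W^n-W^{n-1})/h\in X$, and set $Q^0=\dot W_0$ and $H_0=H_1$. By \eqref{Wdot2} and \eqref{Pn},
\begin{equation}\label{WQ}
H_nQ^n+J(W^n)'=0\qquad(n\ge0).
\end{equation}

\section{Estimates for the Solutions of the Problem $(\mathbf P_n)$}

Let $|\cdot|_\infty$ denote the supremum over both layers, and put $P^n=(Q^n-Q^{n-1})/h$ for $n\ge1$.

\begin{theorem}\label{thm:est}
For small $\eps$ and $h$, the scheme defines $W^0,\dots,W^N$ with values in $\mathcal B$, and
\begin{equation}\label{est1}
|Q^n|_\infty+|(W^n)'|_\infty\le C\eps\qquad(0\le n\le N).
\end{equation}
If \eqref{comp1} holds, then also
\begin{equation}\label{est2}
\max_{1\le n\le N}|P^n|_\infty+\max_{0\le n\le N}|(Q^n)'|_\infty\le C\eps .
\end{equation}
\end{theorem}

Both bounds come from the following lemma.

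\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
Let $h$ be small and $1\le n\le N$. Suppose that $W^k$ is defined, takes values in $\mathcal B$ and satisfies $|Q^k|_\infty\le1$ for all $k<n$. Let $V^0,F^1,\dots,F^n$ be continuous on each layer, and let $V^1,\dots,V^n\in X$ satisfy
\begin{equation}\label{lin}
H_kV^k+hJ(V^k)'=H_{k-1}V^{k-1}+hF^k,\qquad |V_1^k(\eta_\pm)|\le\beta\qquad(1\le k\le n).
\end{equation}
Then
\[
|V^n|_\infty\le C\Big(|V^0|_\infty+\beta+h\sum_{k=1}^n|F^k|_\infty\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the norm.} By \eqref{WQ} and the hypothesis, $|H_k'|_\infty\le C$ and $|H_k-H_{k-1}|_\infty\le Ch$ for $1\le k\le n$. Writing $H$ for $H_k$, define
\begin{equation}\label{eig}
\Lambda=\sqrt{H_{22}/H_{11}},\qquad \ell_\pm=(1,\pm\Lambda),\qquad
\lambda_\pm=\big(H_{12}\pm\sqrt{H_{11}H_{22}}\big)^{-1}.
\end{equation}
Direct multiplication gives $\ell_\pm JH=\lambda_\pm^{-1}\ell_\pm$, that is, $\ell_\pm H^{-1}J=\lambda_\pm\ell_\pm$. Since $H\ge C^{-1}\mathrm{Id}$, we have $-C\le\lambda_-<0<\lambda_+\le C$.

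On each layer let $\omega_+$ be the affine function equal to $1$ at the lower end and to $4$ at the upper end, and let $\omega_-=5-\omega_+$. Define
\[
\|V\|_k=\max_{i=a,b}\ \max_\pm\ \max_{I^{(i)}}\ \omega_\pm|\ell_\pm V| .
\]
These norms are uniformly equivalent to $|\cdot|_\infty$, and $\|V\|_k\le(1+Ch)\|V\|_{k-1}$.

\emph{Step 2: one step of the scheme.} Write $V=V^k$. Multiplied by $H^{-1}$, equation \eqref{lin} becomes
\[
V+hH^{-1}JV'=G,\qquad\text{where}\quad \|G\|_k\le(1+Ch)\|V^{k-1}\|_{k-1}+Ch|F^k|_\infty .
\]
Choose a layer, a sign and a point $\eta_*$ at which $\|V\|_k$ is attained. Drop the sign from the notation and put $r=\omega\ell V$, so that $|r(\eta_*)|=\|V\|_k$.

Suppose first that $\omega(\eta_*)\ne1$. Then $\eta_*$ is an interior point, or the upper end with sign $+$, or the lower end with sign $-$. Since $r^2$ is maximal at $\eta_*$, in each case $\lambda rr'\ge0$ there. But
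\[
r+h\lambda r'=\omega\ell G+h\lambda(\omega\ell)'V,
\]
so $\|V\|_k\le\|G\|_k+Ch\|V\|_k$. For small $h$ this gives $\|V\|_k\le(1+Ch)\|G\|_k$.

Suppose next that $\omega(\eta_*)=1$. Then $\eta_*$ is an end of the layer, and the opposite sign has weight $4$ there. From $\ell_+V+\ell_-V=2V_1$ we get $\|V\|_k\le2|V_1(\eta_*)|+\frac14\|V\|_k$, and hence
\[
\|V\|_k\le3|V_1(\eta_*)| .
\]
If $\eta_*=\eta_\pm$, this is at most $3\beta$. If $\eta_*=0$, we use the continuity of $V$. The number $V_1(0)$ is a convex combination of
\[
V_1(0)-\Lambda^{(a)}(0)V_2(0)\qquad\text{and}\qquad V_1(0)+\Lambda^{(b)}(0)V_2(0),
\]
and both of these have weight $4$ in the norm. Thus $|V_1(0)|\le\frac14\|V\|_k$, which forces $V=0$.

In every case,
\[
\|V^k\|_k\le\max\big\{3\beta,\ (1+Ch)\|V^{k-1}\|_{k-1}+Ch|F^k|_\infty\big\}.
\]
The lemma follows by iterating this inequality, since $(1+Ch)^n\le e^{CL}$.
\end{proof}

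\subsection{Proof of Theorem \ref{thm:est}}

\emph{Step 1: first differences.} Subtracting consecutive equations \eqref{WQ} gives
\begin{equation}\label{Q}
H_kQ^k+hJ(Q^k)'=H_{k-1}Q^{k-1}\qquad(k\ge1).
\end{equation}
By \eqref{comp0} and the mean value theorem,
\begin{equation}\label{Qbc}
Q_1^k(\eta_\pm)=g_\pm''(t_k^\pm)\quad\text{for some }t_k^\pm\in[\xi_{k-1},\xi_k].
\end{equation}
So $|Q_1^k(\eta_\pm)|\le\eps$. Also $|W^0-\uW|_\infty+|Q^0|_\infty\le C\eps$.

Suppose that the hypothesis of Lemma \ref{lem:max} holds for some $n$, as it does for $n=1$. Then $W^n$ is defined, and the lemma with $V^k=Q^k$ and $F^k=0$ gives $|Q^k|_\infty\le C\eps$ for $k\le n$, with $C$ independent of $n$, $h$ and $\eps$. Consequently $|W^n-\uW|_\infty\le C(1+L)\eps$. For small $\eps$ the hypothesis therefore holds at the next step. Induction and \eqref{WQ} give \eqref{est1}.

\emph{Step 2: second differences.} Assume \eqref{comp1}. Its first condition says that $Q^0\in X$, so $P^k\in X$ for all $k\ge1$. Its second condition says that \eqref{Qbc} also holds for $k=0$ with $t_0^\pm=0$, so $|P_1^k(\eta_\pm)|\le2\eps$ for $k\ge1$. Put
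\[
P^0=-H_0^{-1}J(Q^0)',\qquad E^0=0,\qquad E^k=\frac{H_k-H_{k-1}}h\,Q^{k-1}\quad(k\ge1).
\]
Then $|P^0|_\infty\le C\eps$ by \eqref{small}, and \eqref{Q} gives
\begin{equation}\label{QP}
H_kP^k+E^k+J(Q^k)'=0\qquad(k\ge0).
\end{equation}
Subtracting consecutive equations, we see that $V^k=P^k$ satisfies \eqref{lin} with $hF^k=E^{k-1}-E^k$.

Let $M=\max_{1\le k\le N}|P^k|_\infty$. We have $E^1=0$, and for $k\ge2$,
\[
E^k=\int_0^1\big(Q^{k-1}\cdot\nabla_W\big)H\big(W^{k-2}+thQ^{k-1},\eta\big)\,dt\;Q^{k-1}.
\]
By \eqref{est1}, it follows that $|E^k|_\infty\le C\eps^2$ for all $k$, and that $|E^k-E^{k-1}|_\infty\le Ch\eps(\eps+M)$ for $k\ge3$. Hence $h\sum_k|F^k|_\infty\le C\eps(\eps+M)$, and Lemma \ref{lem:max} gives $M\le C\eps+C\eps M$. For small $\eps$ we obtain $M\le C\eps$. The bound for $(Q^n)'$ now follows from \eqref{QP}. \qed

\section{Convergence of the Approximate Solutions and Proof of the Main Result}

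\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Existence.} Let $W_h$ equal $W^n$ at $\xi=\xi_n$ and be affine in $\xi$ in between. On $(\xi_{n-1},\xi_n]$ put $\bar W_h=W^n$ and $\bar H_h=H_n$. The scheme reads
\[
\bar H_h\,\partial_\xi W_h+J\partial_\eta\bar W_h=0 .
\]
By \eqref{est1}, $\|W_h-\uW\|_{C^{0,1}(R)}\le C\eps$. Along a sequence $h\to0$, therefore, $W_h$ converges uniformly to a map $W$ with the same bound, and $\partial_\xi W_h\to W_\xi$ weakly-$*$ in $L^\infty$. Moreover, $\bar W_h\to W$ and $\bar H_h\to H(W,\eta)$ uniformly. So the system in \eqref{B} holds in distributions, and hence almost everywhere. The inlet and wall conditions pass to the uniform limit.

\emph{Regularity.} Assume \eqref{comp1}, and interpolate $Q^0,\dots,Q^N$ in the same way to obtain $Q_h$. By Theorem \ref{thm:est}, $\|Q_h\|_{C^{0,1}(R)}\le C\eps$ and $|Q_h-\partial_\xi W_h|\le Ch\eps$. Hence $\|W_\xi\|_{C^{0,1}(R)}\le C\eps$. The same bound for $W_\eta=-JH(W,\eta)W_\xi$ follows on each $R^{(i)}$.

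\emph{Uniqueness.} Let $W$ and $\widetilde W$ be two solutions. Put $V=W-\widetilde W$, $H=H(W,\eta)$ and $\widetilde H=H(\widetilde W,\eta)$. Then $HV_\xi+JV_\eta=(\widetilde H-H)\widetilde W_\xi$. Also $\int_IV\cdot JV_\eta\,d\eta=[V_1V_2]_{\eta_-}^{\eta_+}=0$. Thus, for almost every $\xi$,
\[
\frac d{d\xi}\int_IV\cdot HV\,d\eta
=\int_I\big(V\cdot H_\xi V+2V\cdot(\widetilde H-H)\widetilde W_\xi\big)\,d\eta
\le K\int_IV\cdot HV\,d\eta,
\]
where $K$ depends on the Lipschitz constants of the two solutions. Since $V=0$ at $\xi=0$, Gronwall's inequality gives $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:B} and Lemma \ref{lem:lag} give a solution of Problem A. By \eqref{Y}, the change of variables and its inverse are bounded in $C^{1,1}$ on each layer. The state $\mathcal U$ is a smooth function of $(W,U_0)$ that equals $\uU^{(i)}$ at $(\uW,\uU^{(i)})$. Finally, $g_{cd}(0)=0$ and $g_{cd}'=w(\cdot,0)$. So $\Gamma_{cd}$ is a streamline, and (i) and (ii) follow from the two estimates in Theorem \ref{thm:B}.

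For small $\eps$ our solution has $|W-\uW|\le\delta/2$. Take any other solution of Problem A, and let $x_*\in[0,L]$ be the largest number such that the two agree for $x\le x_*$. If $x_*<L$, then by continuity the other solution has $u>0$ and $W\in\mathcal B$ for $x\le L'$, with some $L'>x_*$. Lemma \ref{lem:lag} and the uniqueness argument above apply with $L'$ in place of $L$, and they contradict the choice of $x_*$. So the solution is unique. Part (iii) is proved in the Appendix.
\end{proof}

\appendix
\section{Necessity of the Compatibility Conditions}

Suppose that $U^{(i)}\in C^1(\Omega^{(i)})$ for $i=a,b$. Then $W$ is $C^1$ in the interior of each $R^{(i)}$. We show that at each end $\eta_*$ of each $I^{(i)}$,
\begin{equation}\label{trace}
W(t,\eta_*)=W_0(\eta_*)+t\,\dot W_0^{(i)}(\eta_*)+o(t)\qquad(t\downarrow0).
\end{equation}
Since $W$ is continuous across $\eta=0$ and $w(t,\eta_\pm)=g_\pm'(t)$, this implies \eqref{comp1} and proves Theorem \ref{thm:main}(iii). The expansion would be immediate if $W$ were $C^1$ up to the boundary. To deduce it from interior regularity, we use the classical fact that a jump in the gradient travels along a characteristic.

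Take $\Lambda$, $\ell_\pm$ and $\lambda_\pm$ from \eqref{eig}, with $H=H(W,\eta)$. By \eqref{psi}, $\Lambda=(1+w^2)\Theta_p$, where
\[
\Theta(p,\eta)=\int_{\underline p}^p\frac{\sqrt{q^2-c^2}}{\rho cq^2}\,dp .
\]
Multiplying $W_\eta+JHW_\xi=0$ by $\ell_\pm/(1+w^2)$, we find that the Riemann variables $z_\pm=\arctan w\pm\Theta$ satisfy
\[
\partial_\eta z_\pm+\lambda_\pm^{-1}\partial_\xi z_\pm=\pm\Theta_\eta(p,\eta).
\]
Let $\dot z_\pm$ be the value of $\ell_\pm\dot W_0/(1+w_0^2)$ at the corner $(0,\eta_*)$. Fix a sign, and in the given layer put
\[
\sigma=|\eta-\eta_*|,\qquad Z(\xi,\sigma)=z_\pm(\xi,\eta)-z_\pm(0,\eta)-\xi\dot z_\pm .
\]
Then
\[
Z_\sigma+\mu Z_\xi=f,\qquad Z(0,\sigma)=0,
\]
where $\mu$ and $f$ are Lipschitz, $\mu(0,0)\ne0$, and $f(0,0)=0$ by \eqref{Wdot2}. The map $W\mapsto(z_+,z_-)$ is a local diffeomorphism, so \eqref{trace} follows once we show that $Z(t,0)=o(t)$.

Extend $\mu$ to $\xi<0$ by $\mu(0,\sigma)$. Let $\chi(\sigma;t)$ solve $\chi_\sigma=\mu(\chi,\sigma)$ with $\chi(0;t)=t$. Where these curves lie in the layer, $dZ/d\sigma=f$ along them.

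If $\mu(0,0)<0$, the curve from $(t,0)$ reaches the inlet at $\sigma=O(t)$, and $f=O(t)$ along it. Thus $Z(t,0)=O(t^2)$.

If $\mu(0,0)>0$, fix a small $\sigma>0$ and put $\zeta(t)=Z(\chi(\sigma;t),\sigma)$ for $t$ near $0$. Gronwall's inequality gives
\[
\tfrac12\le\frac{\chi(\tau;t)-\chi(\tau;0)}t\le2\qquad(0\le\tau\le\sigma).
\]
For $t<0$ the curve enters through the inlet at $\tau=O(|t|)$. Integrating $f$ along the curves with parameters $t$ and $0$, we get
\[
\zeta(t)-\zeta(0)=
\begin{cases}
O(\sigma|t|+t^2),&t<0,\\
Z(t,0)+O(\sigma t),&t>0.
\end{cases}
\]
The function $Z$ is differentiable at the interior point $(\chi(\sigma;0),\sigma)$. The first line shows that $|Z_\xi|\le C\sigma$ at that point, and the second then gives $\limsup_{t\downarrow0}|Z(t,0)|/t\le C\sigma$. Letting $\sigma\to0$ completes the proof. \qed

\end{document}
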